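\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
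\numberwithin{equation}{section}

\title[Multiple correlations along generalized polynomials]{A structure theorem for multiple correlations along generalized polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that multiple correlation sequences with arbitrary integer-valued generalized polynomial iterates, for transformations generating a nilpotent group, are piecewise nilsequences up to a null sequence. There are finitely many pieces, they depend only on the iterates, and the error is also null along the primes. This answers a question that Koutsogiannis, Le, Moreira and Richter posed for integer parts of real polynomials, and it extends a recent theorem of Andreevski and Hern\'andez on ordinary polynomials. We deduce a structure theorem for return-time sets and a Szemer\'edi theorem along generalized polynomials of shifted primes.
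\end{abstract}

\maketitle

\section{Introduction}

A \textit{system of class $c$} is a probability space $(X,\mu)$ with invertible measure preserving transformations $T_1,\ldots,T_t$ that generate a nilpotent group of class at most $c$. Thus $c=1$ means that they commute. Given a matrix $q=(q_{ij})$ of functions $\Z^r\to\Z$ and $f_1,\ldots,f_d\in L^\infty(\mu)$, we study the \textit{multiple correlation sequence}
\begin{equation}\label{corr}
a(n)=\int_X\prod_{i=1}^d g_i(n)f_i\ d\mu,\qquad\text{where}\quad g_i(n)=T_1^{q_{i1}(n)}\cdots T_t^{q_{it}(n)}
\end{equation}
and $gf=f\circ g^{-1}$.

Our iterates will be \textit{generalized polynomials}. These are the functions obtained from real polynomials by finitely many sums, products and integer parts, such as $n\fl{\alpha n}$ or $\fl{\beta n^2\fl{\alpha n}}\fl{\gamma n}$. A subset of $\Z^r$ is a \textit{generalized polynomial set} if its indicator function is a generalized polynomial.

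For linear iterates of one ergodic transformation, Bergelson, Host and Kra \cite{BHK} proved that $a$ is the sum of a nilsequence and a null sequence. (Definitions are in Section \ref{prel}; our nilsequences include uniform limits.) Leibman \cite{Lei10,Lei15} allowed polynomial iterates and removed ergodicity. For commuting transformations, Frantzikinakis \cite{Fra} obtained a decomposition whose error has mean at most $\epsilon$, and asked whether the error can be made null. This was proved for pairwise independent polynomials by Frantzikinakis and Kuca \cite{FK}, for linear iterates by Leng \cite{Leng}, and very recently in general.

\begin{theorem}[{cf. Andreevski and Hern\'andez \cite{AH}}]\label{AHthm}
If the $q_{ij}:\Z\to\Z$ are polynomials, then the sequence \eqref{corr} is the sum of a nilsequence and a null sequence.
\end{theorem}

This fails once an integer part is allowed. Koutsogiannis, Le, Moreira and Richter \cite{KLMR} gave a counterexample with a circle rotation and the iterate $\fl{\sqrt2 n}$. For commuting transformations and integer parts of real polynomials, the decomposition with an $\epsilon$-error still holds, along the integers \cite{Kou1} and along the primes \cite{KLMR}. This led them to the following problem.

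\begin{question}[{\cite[Question 3]{KLMR}}]\label{quest}
Suppose that the $T_j$ commute and that $q_{ij}=\fl{p_{ij}}$ with $p_{ij}\in\R[x]$. Does $a$ differ by a null sequence from a uniform limit of Riemann integrable nilsequences?
\end{question}

We show that the answer is yes, for all generalized polynomials and all nilpotent groups. Moreover, the discontinuities are confined to one finite partition, which is fixed before the system is chosen.

\begin{thmx}\label{main}
Let $q$ be a matrix of integer-valued generalized polynomials on $\Z^r$. There is a finite partition $\cE$ of $\Z^r$ into generalized polynomial sets, and for each $c\in\N$ there is $s\in\N$, such that the following holds. For every system of class $c$ and all $f_1,\ldots,f_d\in L^\infty(\mu)$, the sequence \eqref{corr} can be written as
\begin{equation}\label{decomp}
a=\psi+e,\qquad \psi=\sum_{E\in\cE}1_E\,\psi_E,
\end{equation}
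where each $\psi_E$ is an $s$-step nilsequence and $e$ is null. If $r=1$, then $e$ is also null along the primes.
\end{thmx}

Appendix \ref{appB} checks that $\psi$ has the form requested in Question \ref{quest}. In the setting of that question the iterates stay within bounded distance of real polynomials, so one can also answer it by applying Theorem \ref{AHthm} to suspension flows. That route is already closed for $n\fl{\alpha n}$. Nor can one treat $\fl{\alpha n}$ as a second variable and restrict a two-parameter decomposition, because the set $\{(n,\fl{\alpha n}):n\in\Z\}$ has zero density in $\Z^2$. Norm convergence of averages with generalized polynomial iterates is treated in recent work of Liu \cite{Liu}. We know of no earlier exact decomposition for arbitrary iterates of this kind.

Our first application concerns the \textit{return-time set}
$$R_q(A_1,\ldots,A_d)=\{n\in\Z^r:\mu(g_1(n)A_1\cap\cdots\cap g_d(n)A_d)>0\}.$$

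\begin{thmx}\label{returns}
If $f_i=1_{A_i}$ in Theorem \ref{main}, then the $\psi_E$ can be chosen nonnegative and such that the following hold.
\begin{enumerate}[(i)]
\item If $a(n)\geq\eta>0$, then $\psi(n)\geq\delta$, where $\delta>0$ depends only on $\eta,q,c$. In particular, $R_q(A_1,\ldots,A_d)\subset\{\psi>0\}$.
\item The set $\{\psi>0\}\setminus R_q(A_1,\ldots,A_d)$ is not piecewise syndetic.
\end{enumerate}
\end{thmx}

A minimal action of a nilpotent group has an invariant measure of full support. So Theorem \ref{returns} also describes the sets $\{n:\bigcap_i g_i(n)U_i\neq\emptyset\}$ for open sets $U_i$ in such an action. For one minimal homeomorphism and ordinary polynomials, descriptions of this type were given by Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson \cite{GKLMRR} and by Kousek \cite{Kousek}. There the nilsystems are factors of the given system, which we do not assert. See also \cite{OQY} on zero thresholds of correlation sequences.

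For the second application, consider the smallest class of functions $\Z\to\Z$ that contains $n\mapsto n$ and is closed under sums, differences, products, and the operations $(q_1,\ldots,q_m)\mapsto\fl{\sum_i\alpha_iq_i+\beta}$ with $\alpha_i\in\R$ and $0<\beta<1$. We call its members \textit{admissible}. Multiple recurrence along such functions is known \cite{BM,ZK}, and we show that it persists on the shifted primes.

\begin{thmx}\label{shifted}
If the $q_{ij}$ are admissible, then for every system of class $c$ and every set $A$ with $\mu(A)>0$,
$$\liminf_{N\to\infty}\frac1{\pi(N)}\sum_{p\leq N,\ p\text{ prime}}\mu\big(g_1(p-1)A\cap\cdots\cap g_d(p-1)A\big)>0.$$
The same holds with $p+1$ in place of $p-1$.
\end{thmx}

For example, by Furstenberg's correspondence principle, every set of integers of positive upper density contains a configuration
$$x,\quad x+n\fl{\alpha n+\tfrac12},\quad x+\big\lfloor\beta n\fl{\gamma n+\tfrac12}+\tfrac12\big\rfloor$$
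with $n+1$ prime. Recurrence along shifted primes was established for ordinary polynomials in \cite{WZ,BLZ,FHK}, and for nearest integers to real polynomials in \cite{Kou2}.

All three theorems rest on a higher order form of Wiener's lemma, whose statement involves no dynamics. Let $\cK_0$ be the set of constant sequences on $\Z^r$ of modulus at most $1$. Let $\cK_{s+1}$ be the set of sequences $n\mapsto\ip{u(n)}{v}$, where $u(n)$ and $v$ lie in the unit ball of a Hilbert space and
\begin{equation}\label{Kdef}
\kappa_m:\ n\mapsto\ip{u(n)}{u(n+m)}\quad\text{belongs to $\cK_s$ for every }m\in\Z^r.
\end{equation}
The members of $\cK_1$ are Fourier transforms of measures.

\begin{thmx}\label{wiener}
Every sequence in $\cK_s$ is the sum of an $s$-step nilsequence and a null sequence.
\end{thmx}

The guiding idea comes from Kousek's paper, and goes back to \cite{BHK}. A seminorm estimate, applied to the Cartesian square of a system, shows that a correlation is \emph{null}, at the cost of one step in the pronilfactor \cite[Theorem 3.3]{Kousek}. In our setting the pronilfactors of $X$ need not be characteristic, so we use the idea on an auxiliary shift system, which comes from the weights of dual functions. As in \cite{Kousek}, we combine it with the continuity of distal extensions, and we reach return times through simultaneous recurrence and a lemma of \cite{GKLMRR}. Our use of dual functions is modelled on Walsh's \cite{Walsh}. The other main step is to show that correlations with \emph{smoothed} integer parts are multiples of members of $\cK_s$. We do not use Theorem \ref{AHthm}.

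\section{Preliminaries}\label{prel}

We fix $r\in\N$ and record the results on which the proofs depend. Sequences are indexed by $\Z^r$, and inner products are linear in the first variable.

\subsection{Combinatorics}

Let $[N]=\{1,\ldots,N\}$, and let $\E_{n\in Q}$ denote the average over a finite set $Q$. A \textit{sequence of cubes} is a sequence $(Q_N)$ of translates of sets $[L_N]^r$ with $L_N\to\infty$. A bounded sequence $e$ is \textit{null} if $\E_{n\in Q_N}|e(n)|\to0$ for every sequence of cubes. For $r=1$, it is \textit{null along the primes} if the average of $|e(p)|$ over the primes $p\leq N$ tends to $0$.

A set $A\subset\Z^r$ is \textit{syndetic} if $A-I=\Z^r$ for some finite $I$. It is \textit{thick} if it meets every syndetic set, and \textit{piecewise syndetic} if $A-I$ is thick for some finite $I$. If $e$ is null and $\epsilon>0$, then removing $\{|e|\geq\epsilon\}$ from a syndetic set leaves a syndetic set. By Brown's lemma (see \cite{HS}), if a finite union is piecewise syndetic, then so is one of its members.

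\begin{lemma}[{cf. \cite[Lemma 2.1]{GKLMRR}, \cite[Lemma 2.2]{Kousek}}]\label{pws}
Suppose that $B\subset A\subset\Z^r$ and that $\{n:n+F\subset B\}$ is syndetic for every finite $F\subset A$. Then $A\setminus B$ is not piecewise syndetic.
\end{lemma}

\begin{proof}
Suppose that $(A\setminus B)-I$ is thick, with $I$ finite. Choose $m$ so that $F=A\cap(m+I)$ has maximal size. Some $n\in(A\setminus B)-I-m$ satisfies $n+F\subset B$. Then $A\cap(n+m+I)$ contains $n+F$ and a point outside $B$, contrary to maximality.
\end{proof}

\subsection{Nilsystems and nilsequences}

An \textit{$s$-step nilsystem} is an action $(T^n)_{n\in\Z^r}$ by translations on a compact quotient of an $s$-step nilpotent Lie group by a discrete subgroup. A \textit{basic $s$-step nilsequence} is a sequence $F(T^nz)$ with $F$ continuous. An \textit{$s$-step nilsequence} is a uniform limit of basic ones. These form a unital $C^*$-algebra $\cN_s$, which is stable under the substitutions $n\mapsto bn+n_0$ with $b\in\N$ and $n_0\in\Z^r$. We let $\cN_0$ be the constants.

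Orbit closures in nilsystems are minimal, distal and uniquely ergodic nilsystems \cite{Lei05,HKbook}. These three properties pass to inverse limits and factors. Hence they hold for the spectrum of any separable, shift-invariant, unital $C^*$-subalgebra of $\cN_s$. In particular, a nilsequence has the same mean $\mathsf M$ along all sequences of cubes, and we have the following recurrence property.
\begin{itemize}
\item[(R)] If $\psi_1,\ldots,\psi_m$ are nilsequences and $O\subset\C^m$ is open, then the set of $n$ with $(\psi_1(n),\ldots,\psi_m(n))\in O$ is empty or syndetic.
\end{itemize}
Let $\cD_s$ be the algebra of sums $\psi+e$ with $\psi\in\cN_s$ and $e$ null. We call $\psi$ the \textit{nil part} and $e$ the \textit{null part}.

\begin{lemma}\label{nilpart}
The nil part $\psi$ of $a\in\cD_s$ is a pointwise limit of shifts of $a$. Consequently $\|\psi\|_\infty\leq\|a\|_\infty$, the nil part is unique, and $\cD_s$ is uniformly closed.
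\end{lemma}

\begin{proof}
Let $F\subset\Z^r$ be finite and $\epsilon>0$. By (R), the set of $m$ with $|\psi(n+m)-\psi(n)|<\epsilon$ for all $n\in F$ is syndetic. Some such $m$ also satisfies $|e(n+m)|<\epsilon$ for all $n\in F$. This proves the first claim, and with it the bound and uniqueness. By the bound, the nil parts of a uniformly convergent sequence in $\cD_s$ converge uniformly.
\end{proof}

The next result is due to Leibman \cite{Lei15}. Because we need to keep track of the step, we prove it in Appendix \ref{appA}.

\begin{proposition}\label{integral}
Let $(a_\omega)$ be a uniformly bounded family in $\cD_s$, indexed by a probability space, such that $\omega\mapsto a_\omega(n)$ is measurable for each $n$. Then $n\mapsto\int a_\omega(n)\,d\omega$ belongs to $\cD_s$.
\end{proposition}

\subsection{Uniformity seminorms}

Let $(Y,\nu,S)$ be a measure preserving $\Z^r$-action with invariant $\sigma$-algebra $\mathcal I$. For $F\in L^\infty(\nu)$ put $\Delta_hF=F\cdot\overline{F\circ S^h}$. The Host--Kra seminorms are given by
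$$\nnorm{F}_1=\|\E(F\mid\mathcal I)\|_2,\qquad \nnorm{F}_{k+1}^{2^{k+1}}=\lim_{H\to\infty}\E_{h\in(-H,H)^r}\nnorm{\Delta_hF}_k^{2^k}.$$

\begin{theorem}[{\cite{HK} for $r=1$; \cite{Gri,CS} in general}]\label{structure}
An ergodic $\Z^r$-action has, for each $k\in\N$, a factor $Z_k$ that is an inverse limit of $k$-step nilsystems and satisfies $\nnorm{F-\E(F\mid Z_k)}_{k+1}=0$ for all bounded $F$.
\end{theorem}

On the square $(Y\times Y,\nu\times\nu,S\times S)$ we have
\begin{equation}\label{tensor}
\nnorm{F\otimes\overline F}_k\leq\nnorm{F}_{k+1}^2.
\end{equation}
Indeed, $\nnorm{F\otimes\overline F}_1^2=\lim_H\E_h|\int\Delta_hF\,d\nu|^2\leq\nnorm F_2^4$, and the general case follows by induction from the definition.

For $f:\Z\to\C$ put $\Delta_hf(n)=f(n)\overline{f(n+h)}$ and
$$\|f\|_{U^k[N]}^{2^k}=N^{-k-1}\sum_{n,h_1,\ldots,h_k\in\Z}\Delta_{h_1}\cdots\Delta_{h_k}(f1_{[N]})(n).$$
Let $W$ be the product of the primes up to $z$, and let $b\in[W]$ be coprime to $W$. Put $\Lambda_{W,b}(n)=\frac{\phi(W)}{W}\log(Wn+b)$ if $Wn+b$ is prime, and $\Lambda_{W,b}(n)=0$ otherwise.

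\begin{theorem}[{Green, Tao and Ziegler \cite{GT1,GT2,GTZ}; see also \cite{FHK}}]\label{GTZthm}
For every $k\in\N$,
$$\lim_{z\to\infty}\limsup_{N\to\infty}\max_b\|\Lambda_{W,b}-1\|_{U^k[N]}=0.$$
\end{theorem}

\subsection{Multiple recurrence}

The applications use the nilpotent Szemer\'edi theorem, in a uniform version obtained by compactness.

\begin{theorem}[Leibman \cite{Lei98}]\label{nilSz}
In a system of class $c$, let $\gamma_i(x)=T_1^{p_{i1}(x)}\cdots T_t^{p_{it}(x)}$ for $i\in[d]$, where the $p_{ij}$ are integer-valued polynomials vanishing at $0$. If $\mu(A)>0$, then $\mu(\bigcap_i\gamma_i(x)A)>0$ for some $x\in\N$.
\end{theorem}

\begin{corollary}\label{unifSz}
Given $c,d,t,D\in\N$ and $\eta>0$, there are $J\in\N$ and $\delta>0$ with the following property. Let $\gamma_i$ be as above, but with arbitrary integer-valued polynomials $p_{ij}$ of degree at most $D$. If $\mu(\bigcap_i\gamma_i(0)A_i)\geq\eta$, then $\mu(\bigcap_i\gamma_i(x)A_i)\geq\delta$ for some $x\in[J]$.
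\end{corollary}

\begin{proof}
Let $A=\bigcap_i\gamma_i(0)A_i$, so that $\gamma_i(x)A_i\supset\gamma_i(x)\gamma_i(0)^{-1}A$. Expanding the $p_{ij}$ in binomial coefficients and moving the constant factors to the right gives
$$\gamma_i(x)\gamma_i(0)^{-1}=\prod_{j=1}^t\prod_{b=1}^DS_{ijb}^{\binom xb},$$
where $S_{ijb}$ is a conjugate of a power of $T_j$. Let $\sigma_i(x)$ be the same word in the free nilpotent group $\Gamma$ of class $c$ on $dtD$ generators.

If the corollary fails, then for every $J$ there are an action of $\Gamma$ and a set $A$ of measure at least $\eta$ such that $\bigcap_i\sigma_i(x)A$ has measure less than $1/J$ for all $x\in[J]$. Push the measures forward to $\{0,1\}^\Gamma$ by $y\mapsto(1_{\gamma A}(y))_{\gamma\in\Gamma}$ and take a weak$^*$ limit point. We obtain a shift-invariant measure and a cylinder $C$ of measure at least $\eta$ such that $\bigcap_i\sigma_i(x)C$ has measure zero for all $x\in\N$. This contradicts Theorem \ref{nilSz}.
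\end{proof}

\section{Proof of main theorem}

We begin by replacing the integer parts with smooth cutoffs; this is where the partition $\cE$ arises. Section \ref{key} proves Theorem \ref{wiener}. Section \ref{pet} shows that it applies to the smoothed sequences.

\subsection{A reduction to smoothed correlations}\label{reduction}

A \textit{tower} consists of finitely many variables $k=(k_v)_{v\in V}$, weights $w_v\in\N$, and real polynomials $P_v(n,k)$ such that
$$\deg P_v<w_v\qquad(v\in V).$$
Here and below, degrees in $(n,k)$ are weighted: each coordinate of $n$ has weight $1$, the variable $k_v$ has weight $w_v$, and $\deg0=-\infty$. The \textit{height} of the tower is $\max_vw_v$, or $0$ if $V=\emptyset$. We put
$$\theta(n,k)=\big(k_v-P_v(n,k)\big)_{v\in V}\in\R^V.$$
The polynomial $P_v$ involves only variables of weight less than $w_v$. Taking the variables in order of increasing weight, we obtain the following facts for each fixed $n$.
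\begin{itemize}
\item Exactly one $k=k(n)\in\Z^V$ has $\theta(n,k)\in(-1,0]^V$. It is given by $k_v(n)=\fl{P_v(n,k(n))}$.
\item Distinct $k,k'\in\Z^V$ satisfy $\|\theta(n,k)-\theta(n,k')\|_\infty\geq1$.
\item At most $(2L+1)^{|V|}$ points $k\in\Z^V$ have $\theta(n,k)\in[-L,L]^V$.
\end{itemize}

Let $G$ be a subgroup of the group $\mathrm{UT}_\ell(\R)$ of upper unitriangular matrices, acting as an abstract group on $(X,\mu)$ by measure preserving transformations. Fix $D\in\N$. For $j\geq0$, let $\cJ_j$ be the space of strictly upper triangular matrices whose $(x,y)$ entry is a real polynomial in $(n,k)$ of degree at most $(y-x)D-j$. Put
$$\cP_j=\{g\in I+\cJ_j:\ g(\Z^r\times\Z^V)\subset G\}.$$
Since $\cJ_i\cJ_j\subset\cJ_{i+j}$, the sets $\cP_0\supset\cP_1\supset\cdots$ are groups. They are trivial for $j>(\ell-1)D$.

A \textit{smoothed correlation} is a sequence
\begin{equation}\label{smooth}
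a_\Phi(n)=\sum_{k\in\Z^V}\Phi(\theta(n,k))\int_X\prod_{g\in\cG}g(n,k)f_g\ d\mu,
\end{equation}
where $\Phi\in C_c^\infty(\R^V)$, the set $\cG\subset\cP_0$ is finite, and $\|f_g\|_\infty\leq1$. If a map $g$ occurs more than once in such a product, we multiply the corresponding functions. We say that $a_\Phi$ has \textit{parameters} $(H,\ell,D,L)$ if the height is at most $H$, both $|V|$ and $|\cG|$ are at most $L$, and $\Phi$ is supported in $[-L,L]^V$.

\begin{theorem}\label{smooththm}
For all $H,\ell,D,L$ there is $s$ such that every smoothed correlation with these parameters lies in $\cD_s$. If $r=1$, its null part is null along the primes.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{smooththm} implies Theorem \ref{main}]
Any finitely many generalized polynomials are polynomials in $(n,k(n))$ for a common tower. This follows by induction on their formulas: to form $\fl{P(n,k(n))}$, adjoin a variable with polynomial $P$ and a weight larger than $\deg P$. Since $q_{ij}=\fl{q_{ij}}$, we may arrange that $q_{ij}(n)=k_{v(i,j)}(n)$ for some $v(i,j)\in V$. Let $H$ be the height of this tower.

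The free nilpotent group $G$ of class $c$ on $t$ generators embeds in some $\mathrm{UT}_\ell(\Z)$ \cite[\S17]{KM}. It acts on $X$ through $T_1,\ldots,T_t$, and we use the same letters for its generators. The identity $T_j^m=\sum_{b<\ell}\binom mb(T_j-I)^b$ shows that
$$\gamma_i(k)=T_1^{k_{v(i,1)}}\cdots T_t^{k_{v(i,t)}}$$
belongs to $\cP_0$ when $D=H$. We may assume that $\|f_i\|_\infty\leq1$. With $B(k)=\int\prod_i\gamma_i(k)f_i\,d\mu$, we have $a(n)=B(k(n))$, and
\begin{equation}\label{aPhi}
a_\Phi(n)=\sum_{k\in\Z^V}\Phi(\theta(n,k))B(k)
\end{equation}
is a smoothed correlation for every $\Phi\in C_c^\infty(\R^V)$.

Divide $(-1,0]^V$ into the $2^{|V|}$ boxes with sides $(-1,-\frac12]$ or $(-\frac12,0]$. To a box $C$ attach the set $E=\{n:\theta(n,k(n))\in C\}$, and let $\cE$ consist of those $E$ that are nonempty. They are generalized polynomial sets, because $\fl{2x}-2\fl x$ indicates whether the fractional part of $x$ is at least $\frac12$.

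Choose a smooth $\Phi_E:\R^V\to[0,1]$ that equals $1$ near $\overline C$ and vanishes at $\ell^\infty$-distance more than $\frac14$ from $C$. If $n\in E$ and $\Phi_E(\theta(n,k))\neq0$, then $\|\theta(n,k)-\theta(n,k(n))\|_\infty\leq\frac34$, so $k=k(n)$. Hence
\begin{equation}\label{pieces}
a=\sum_{E\in\cE}1_E\,a_{\Phi_E}.
\end{equation}
Let $\psi_E$ be the nil part of $a_{\Phi_E}$. Then $|a-\psi|\leq\sum_E|a_{\Phi_E}-\psi_E|$, and Theorem \ref{main} follows.
\end{proof}

\subsection{A higher order Wiener lemma}\label{key}

We first need two properties of the classes $\cK_s$.

\begin{lemma}\label{closure}
The set $\cK_s$ is convex, compact for pointwise convergence, and contained in $\cK_{s+1}$. It is closed under products, complex conjugation, and the substitutions $n\mapsto bn+n_0$.
\end{lemma}

\begin{proof}
All claims are clear for $s=0$, and we use induction. The inclusion $\cK_s\subset\cK_{s+1}$ gives $\cK_{s+1}\subset\cK_{s+2}$ by definition. For convexity use the vectors $\sqrt\lambda\,u_1(n)\oplus\sqrt{1-\lambda}\,u_2(n)$ and $\sqrt\lambda\,v_1\oplus\sqrt{1-\lambda}\,v_2$. For products use tensor products, for conjugation the conjugate Hilbert space, and for substitutions the vectors $u(bn+n_0)$.

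Given a sequence in $\cK_{s+1}$, pass to a subsequence along which the Gram matrices of the families $\{v\}\cup\{u(n):n\in\Z^r\}$ converge entrywise. The limit is positive semidefinite with diagonal at most $1$, so it is the Gram matrix of vectors in a unit ball. These vectors satisfy \eqref{Kdef} because $\cK_s$ is closed.
\end{proof}

The second property is a uniform Wiener--Wintner estimate; compare \cite{EZK} for nilsequence weights.

\begin{lemma}\label{WW}
For every measure preserving $\Z^r$-action $(Y,\nu,S)$, every bounded $F$, and every sequence of cubes,
$$\Omega_s(F):=\limsup_{N\to\infty}\int\sup_{\kappa\in\cK_s}\big|\E_{n\in Q_N}F(S^ny)\kappa(n)\big|\,d\nu(y)\leq2^r\nnorm F_{s+1}.$$
\end{lemma}

\begin{proof}
For $s=0$ this follows from the mean ergodic theorem. Let $\kappa(n)=\ip{u(n)}v$ belong to $\cK_{s+1}$, and fix $H\in\N$. Van der Corput's inequality, applied to the vectors $F(S^ny)u(n)$, gives
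$$\big|\E_{n\in Q_N}F(S^ny)\kappa(n)\big|^2\leq2^r\,\E_{h\in(-H,H)^r}\big|\E_{n\in Q_N}\Delta_hF(S^ny)\,\kappa_h(n)\big|+o(1),$$
where $o(1)\to0$ as $N\to\infty$, uniformly in $\kappa$ and $y$. Since $\kappa_h\in\cK_s$, the induction hypothesis yields
$$\Omega_{s+1}(F)^2\leq2^r\,\E_h\,\Omega_s(\Delta_hF)\leq4^r\Big(\E_h\nnorm{\Delta_hF}_{s+1}^{2^{s+1}}\Big)^{1/2^{s+1}}.$$
The right side tends to $4^r\nnorm F_{s+2}^2$ as $H\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wiener}]
The case $s=0$ is trivial. Assume that $\cK_s\subset\cD_s$, and let $a(n)=\ip{u(n)}v$ with $u$ as in \eqref{Kdef}. We show that $a\in\cD_{s+1}$.

\smallskip
\textit{Step 1: dual vectors.} Call $\xi$ a \textit{dual vector} if it is the weak limit of $\E_{m\in Q_N}\overline{b(m)}u(m)$ for some sequence of cubes and some sequence $b$ with $|b|\leq1$. Write $v=v_1+v_2$, where $v_1$ lies in the closed span of the dual vectors and $v_2$ is orthogonal to it.

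The sequence $b(n)=\ip{u(n)}{v_2}$ is null. Otherwise $\E_{m\in Q_N}|b(m)|^2$ has a positive limit along some sequence of cubes. Along a subsequence, $\E_{m\in Q_N}\overline{b(m)}u(m)$ then converges weakly to a dual vector $\xi$ with $\ip\xi{v_2}>0$, which is impossible.

Since $\cD_{s+1}$ is a uniformly closed vector space, it remains to show that $n\mapsto\ip{u(n)}\xi$ lies in $\cD_{s+1}$ for every dual vector $\xi$.

\smallskip
\textit{Step 2: an auxiliary system.} Let $\xi$ be defined by $b$ and $(Q_N)$. For fixed $n$, replacing $m$ by $n+m$ in the average gives
$$\ip{u(n)}\xi=\lim_{N\to\infty}\E_{m\in Q_N}b(n+m)\,\kappa_m(n).$$
Let $Y$ be the compact space of sequences bounded by $1$, with the shift action $S$, and let $F(y)=y(0)$. Let $\rho$ be a weak$^*$ limit point of the measures $\E_{m\in Q_N}\delta_{(S^mb,\kappa_m)}$ on $Y\times\cK_s$. Its first marginal $\nu$ is $S$-invariant. Disintegrate $\rho$ over $\nu$, and let $\kappa^y$ be the barycentre of the conditional measure at $y$. As $\cK_s$ is compact and convex, $y\mapsto\kappa^y$ is a Borel map into $\cK_s$, and
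\begin{equation}\label{rep}
\ip{u(n)}\xi=\int y(n)\kappa(n)\,d\rho(y,\kappa)=\int_YF(S^ny)\,\kappa^y(n)\,d\nu(y).
\end{equation}
By the ergodic decomposition and Proposition \ref{integral}, it is enough to prove that the last integral defines a member of $\cD_{s+1}$ when $\nu$ is ergodic. In that case write $F=F_1+F_2$ with $F_1=\E(F\mid Z_{s+1})$.

\smallskip
\textit{Step 3: the structured term.} By Theorem \ref{structure}, $F_1$ is an $L^1(\nu)$-limit of functions $F'\circ\pi$, where $\pi$ is a factor map onto an $(s+1)$-step nilsystem and $F'$ is continuous. For almost every $y$, the sequence $F'(\pi S^ny)$ lies in $\cN_{s+1}$. Also $\kappa^y\in\cD_s$ by the induction hypothesis. Proposition \ref{integral} shows that
$$n\mapsto\int F'(\pi S^ny)\,\kappa^y(n)\,d\nu(y)$$
lies in $\cD_{s+1}$. For every $n$, this differs from the contribution of $F_1$ to \eqref{rep} by at most $\|F_1-F'\circ\pi\|_1$. So that contribution lies in $\cD_{s+1}$ as well.

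\smallskip
\textit{Step 4: the Cartesian square.} Let $e(n)=\int F_2(S^ny)\kappa^y(n)\,d\nu(y)$. By Lemma \ref{closure}, $\kappa^y\overline{\kappa^{y'}}\in\cK_s$ for all $y,y'$. Hence, along any sequence of cubes,
$$\E_{n\in Q_N}|e(n)|^2\leq\iint\sup_{\kappa\in\cK_s}\big|\E_{n\in Q_N}F_2(S^ny)\overline{F_2(S^ny')}\,\kappa(n)\big|\,d\nu(y)\,d\nu(y').$$
By Lemma \ref{WW} on $Y\times Y$ and \eqref{tensor}, the upper limit is at most
$$2^r\nnorm{F_2\otimes\overline{F_2}}_{s+1}\leq2^r\nnorm{F_2}_{s+2}^2=0.$$
Thus $e$ is null, and the proof is complete.
\end{proof}

The primes are handled by the comparison method of \cite{FHK}.

\begin{lemma}\label{primes}
Let $r=1$. Then
\begin{equation}\label{compare}
\lim_{z\to\infty}\limsup_{N\to\infty}\max_b\sup_{\kappa\in\cK_s}\big|\E_{n\in[N]}(\Lambda_{W,b}(n)-1)\kappa(n)\big|=0.
\end{equation}
Moreover, the null part of any $a\in\cK_s$ is null along the primes.
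\end{lemma}

\begin{proof}
We claim that $|\E_{n\in[N]}f(n)\kappa(n)|\leq2\|f\|_{U^{s+1}[N]}$ for $\kappa\in\cK_s$ and $f$ supported in $[N]$. This is clear for $s=0$. For $\kappa\in\cK_{s+1}$, induction and H\"older's inequality give
\begin{align*}
|\E_{n\in[N]}f(n)\kappa(n)|^2&\leq\|\E_{n\in[N]}f(n)u(n)\|^2=\frac1N\sum_{|m|<N}\E_{n\in[N]}\Delta_mf(n)\kappa_m(n)\\
&\leq\frac2N\sum_{|m|<N}\|\Delta_mf\|_{U^{s+1}[N]}\leq4\|f\|_{U^{s+2}[N]}^2.
\end{align*}
The claim and Theorem \ref{GTZthm} give \eqref{compare}.

Let $a=\psi+e$ belong to $\cK_s$. Lemmas \ref{nilpart} and \ref{closure} show that $\psi$, $e/2$ and $\kappa=|e/2|^2$ lie in $\cK_s$. Each sequence $n\mapsto\kappa(Wn+b)$ is null and lies in $\cK_s$. Splitting the primes into classes modulo $W$, we get
$$\limsup_{x\to\infty}\frac1x\sum_{p\leq x}\kappa(p)\log p\leq\limsup_{N\to\infty}\max_b\E_{n\in[N]}\Lambda_{W,b}(n)\kappa(Wn+b).$$
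By \eqref{compare}, the right side tends to $0$ as $z\to\infty$. The prime number theorem now shows that $e$ is null along the primes.
\end{proof}

\subsection{Proof of Theorem \ref{smooththm}}\label{pet}

By Theorem \ref{wiener} and Lemma \ref{primes}, the following statement suffices. We write $\|\Phi\|_{C^M}$ for the largest supremum norm of a partial derivative of $\Phi$ of order at most $M$.

\begin{proposition}\label{inK}
For all $H,\ell,D,L$ there are $s,M\in\N$ such that every smoothed correlation with these parameters satisfies $a_\Phi\in M\|\Phi\|_{C^M}\cdot\cK_s$.
\end{proposition}

The proof is a PET induction in the manner of \cite{Ber,Lei98}. Each step adds variables to the tower but does not raise its height. When no transformations remain, Poisson summation lowers the height. It is essential that $s$ and $M$ do not depend on the coefficients of any of the polynomials.

\begin{proof}
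Say that $g\in\cP_j\setminus\cP_{j+1}$ has \textit{level} $j$. Let $\tau_j$ be the number of cosets $g\cP_{j+1}$ with $g\in\cG$ of level $j$, and call $\tau=(\tau_0,\ldots,\tau_{(\ell-1)D})$ the \textit{type} of $\cG$. Types are well ordered lexicographically, with $\tau_0$ most significant. For a given $L$ only finitely many types occur, so $s$ and $M$ may be allowed to depend on the type.

We use induction on $H$, for all $\ell,D,L$ at once. For fixed $H,\ell,D$ we use induction on $\tau$, for all $L$ at once.

\smallskip
\textit{Case 1: $\tau=0$.} Here $\cG\subset\{I\}$, so the integral in \eqref{smooth} is a constant of modulus at most $1$, which we may take to be $1$. If $H=0$, then $a_\Phi$ is constant and we are done.

Otherwise write $k=(k',k'')$, where $k''$ consists of the variables of weight $H$, and split $\theta=(\theta',\theta'')$ and $P=(P',P'')$ accordingly. No $P_v$ involves $k''$. Poisson summation in $k''$ gives
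$$a_\Phi(n)=\sum_\zeta\sum_{k'}\Phi_\zeta(\theta'(n,k'))\exp\big(-2\pi i\,\zeta\cdot P''(n,k')\big),$$
where $\zeta$ runs over integer vectors and $\Phi_\zeta(\theta')=\int\Phi(\theta',x)\exp(-2\pi i\,\zeta\cdot x)\,dx$. Integrating by parts, we find that $\sum_\zeta\|\Phi_\zeta\|_{C^M}\leq C_L\|\Phi\|_{C^{M+2L}}$ for every $M$.

Let $\mathrm{UT}_2(\R)\cong\R$ act on $\R/\Z$ by rotations, and put $\chi(x)=\exp(2\pi ix)$. The exponential in the sum equals $\int\overline\chi\cdot g(n,k')\chi$, where $g$ has upper right entry $\zeta\cdot P''$. So each inner sum is a smoothed correlation with cutoff $\Phi_\zeta$ and parameters $(H-1,2,H,L+1)$. We apply the induction on $H$ and sum over $\zeta$, using that $\cK_s$ is closed, convex and contains $0$.

\smallskip
\textit{Case 2: $\tau\neq0$.} Let $\cG^*=\cG\setminus\{I\}$, and set $f_I=1$ if $I\notin\cG$. Then $a_\Phi(n)=\ip{u(n)}{\overline{f_I}}$ in $L^2(\mu)$, where
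$$u(n)=\sum_k\Phi(\theta(n,k))\prod_{g\in\cG^*}g(n,k)f_g,\qquad\|u(n)\|_2\leq(2L+1)^L\|\Phi\|_\infty.$$
Fix $m\in\Z^r$. Introduce variables $l=(l_v)_{v\in V}$, and give $l_v$ the weight $w_v-1$. For a polynomial $Q(n,k)$, or a matrix of polynomials, put
$$\widetilde Q(n,k,l)=Q(n+m,k+l),\qquad\partial Q=\widetilde Q-Q.$$
Each monomial of $\partial Q$ comes from a monomial of $Q$ in which at least one factor has been replaced by a factor of smaller weight. Therefore
\begin{equation}\label{drop}
\deg\partial Q\leq\deg Q-1.
\end{equation}
We have $\theta(n+m,k+l)=\theta(n,k)+\vartheta(n,k,l)$, where $\vartheta_v=l_v-\partial P_v$. Hence
\begin{equation}\label{vdc}
\ip{u(n)}{u(n+m)}=\sum_{k,l}\Phi(\theta)\overline{\Phi(\theta+\vartheta)}\int\prod_{g\in\cG^*}(gf_g)\,(\widetilde g\,\overline{f_g})\ d\mu.
\end{equation}

If $w_v=1$, then $P_v$ is constant and $\vartheta_v=l_v$, so only the values $|l_v|\leq2L$ contribute. We fix the values of these variables, which splits \eqref{vdc} into at most $(4L+1)^L$ sums. Consider one of them. By \eqref{drop}, the $k_v$ and the remaining $l_v$, with the polynomials $P_v$ and $\partial P_v$, form a tower of height at most $H$ with at most $2L$ variables. The new cutoff $\Phi(\theta)\overline{\Phi(\theta+\vartheta)}$ is supported where all coordinates lie in $[-2L,2L]$. Its $C^M$ norm is at most $C_M\|\Phi\|_{C^M}^2$.

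Let $\cP'_j\supset\cP_j$ be the groups attached to the new tower, with the same $G$ and $D$. For $g\in\cP_j$, \eqref{drop} gives
\begin{equation}\label{coset}
g^{-1}\widetilde g=I+g^{-1}\partial g\in\cP'_{j+1}.
\end{equation}
Choose $h\in\cG^*$ of the largest level, say $j_0$. Since $h(n,k)$ preserves $\mu$, we may replace the maps in \eqref{vdc} by those of
$$\cG'=\{h^{-1}g,\ h^{-1}\widetilde g:\ g\in\cG^*\}.$$

We compare the type $\tau'$ of $\cG'$ with $\tau$. Let $g\in\cG^*$ have level $j\leq j_0$. By \eqref{coset}, both $h^{-1}g$ and $h^{-1}\widetilde g$ lie in the coset $h^{-1}g\cP'_{j+1}\subset\cP'_j$, which depends only on $g\cP_{j+1}$. If $j<j_0$, then $h\in\cP_{j+1}$, so both maps have level exactly $j$. Thus $\tau'_j\leq\tau_j$ for $j<j_0$. At level $j_0$, the coset of $h$ is sent to the trivial coset, so $\tau'_{j_0}<\tau_{j_0}$. Hence $\tau'<\tau$.

So \eqref{vdc} is a sum of at most $(4L+1)^L$ smoothed correlations with parameters $(H,\ell,D,2L)$ and type less than $\tau$. Only finitely many such types occur. By induction there are $s$ and $M$, depending only on $r,H,\ell,D,L,\tau$, such that \eqref{vdc} lies in $M^2\|\Phi\|_{C^M}^2\cdot\cK_s$ for every $m$. We may assume that $M\geq(2L+1)^L$ and $\Phi\neq0$. Then the vectors $u(n)/(M\|\Phi\|_{C^M})$ lie in the unit ball and satisfy \eqref{Kdef}. Thus $a_\Phi\in M\|\Phi\|_{C^M}\cdot\cK_{s+1}$.
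\end{proof}

\section{Proofs of Theorems \ref{returns} and \ref{shifted}}

Both theorems follow from a pointwise lower bound for the nil part of a smoothed correlation of sets.

\subsection{Positivity of the nil part}

The following lemma is a smooth variant of the representation of bounded generalized polynomials in \cite{BL}.

\begin{lemma}\label{theta}
For every tower and every $\Phi\in C_c(\R^V)$, the sequence $n\mapsto\sum_k\Phi(\theta(n,k))$ is a basic nilsequence.
\end{lemma}

\begin{proof}
Write $x=(n,k)$, and let $v$ range over all coordinates of $x$. Let $\mathcal L$ be the set of maps $x\mapsto x+Q(x)$ of $\R^r\times\R^V$, where each $Q_v$ is a real polynomial of degree less than the weight of $x_v$. This is a Lie group under composition; inverses are found by solving in order of increasing weight. For $h\in\mathcal L$ and a nonzero polynomial $P$, we have $\deg(P\circ h-P)<\deg P$. So $\mathcal L$ acts faithfully by unitriangular matrices on the polynomials of degree at most the largest weight, and it is nilpotent.

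The maps with integer coefficients form a discrete subgroup $\Gamma$. Composing $h$ on the right with an element of $\Gamma$ that changes only $x_v$ adds arbitrary integers to the coefficients of $Q_v$. It leaves unchanged the other components of equal or smaller weight. In order of increasing weight, we can thus move all coefficients into $[0,1)$. Hence $\mathcal L/\Gamma$ is compact.

Choose $\chi\in C_c(\R^r)$ that equals $1$ at $0$ and vanishes at the other integer points. Then $F(h\Gamma)=\sum_{x\in\Z^r\times\Z^V}(\chi\otimes\Phi)(hx)$ is well defined and continuous. The group $\mathcal L$ contains $\Theta(n,k)=(n,\theta(n,k))$ and the translations $S^m(n,k)=(n-m,k)$. Finally, $F(S^m\Theta\Gamma)=\sum_k\Phi(\theta(m,k))$.
\end{proof}

\begin{proposition}\label{positive}
Let $a_\Phi$ be as in \eqref{aPhi}, with $f_i=1_{A_i}$ and $\Phi\geq0$, and let $\psi_\Phi$ be its nil part. Then $\psi_\Phi\geq0$. Suppose also that $(n_0,k^{(0)})$ is an integer point with $B(k^{(0)})\geq\eta>0$, and that $\Phi=1$ near $\theta_0=\theta(n_0,k^{(0)})$. Then $\psi_\Phi(n_0)\geq\delta$, where $\delta$ is given by Corollary \ref{unifSz} with $D=H$.
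\end{proposition}

\begin{proof}
Nonnegativity follows from Lemma \ref{nilpart}. Let $J$ be as in Corollary \ref{unifSz}. Take $0<\epsilon<2^{-H}$ so small that $\Phi=1$ on the $\ell^\infty$-ball of radius $\epsilon$ about $\theta_0$. Consider the $n\in\Z^r$ such that, for every $x\in[J]$,
\begin{enumerate}[(a)]
\item $|\psi_\Phi(n_0+xn)-\psi_\Phi(n_0)|<\epsilon$, and
\item some $k^{(x)}\in\Z^V$ satisfies $\|\theta(n_0+xn,k^{(x)})-\theta_0\|_\infty<\epsilon$.
\end{enumerate}
Apply Lemma \ref{theta} to a nonnegative function that is positive exactly on the open ball. It shows that (b) expresses the positivity of a nilsequence. All the conditions hold at $n=0$, so by (R) they hold simultaneously on a syndetic set. Since $a_\Phi-\psi_\Phi$ is null, we can fix $n$ in this set such that also
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item $|a_\Phi(n_0+xn)-\psi_\Phi(n_0+xn)|<\epsilon$ for all $x\in[J]$.
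\end{enumerate}

We claim that $x\mapsto k_v^{(x)}$ agrees on $\{0,\ldots,J\}$ with an integer-valued polynomial of degree less than $w_v$. By induction on the weight, $P_v(n_0+xn,k^{(x)})$ agrees there with a real polynomial of degree less than $w_v$. By (b), the differences of order $w_v$ of $k_v^{(x)}$ then have modulus less than $2^{w_v}\epsilon<1$. They are integers, so they vanish, and Newton's formula proves the claim.

Corollary \ref{unifSz} now gives $x\in[J]$ with $B(k^{(x)})\geq\delta$. All terms in \eqref{aPhi} are nonnegative, so $a_\Phi(n_0+xn)\geq\delta$. By (a) and (c), $\psi_\Phi(n_0)\geq\delta-2\epsilon$. Let $\epsilon\to0$.
\end{proof}

\subsection{Return times and shifted primes}

\begin{proof}[Proof of Theorem \ref{returns}]
We keep the choices made in Section \ref{reduction}. If $n_0\in E$, then $\Phi_E=1$ near $\theta(n_0,k(n_0))$, and $B(k(n_0))=a(n_0)$. So (i) follows from Proposition \ref{positive}.

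For (ii), fix $E\in\cE$. Let $U=\{\psi_E>0\}$ and $U'=U\cap\{a_{\Phi_E}>0\}$. Given a finite $F\subset U$, choose $\epsilon>0$ with $\psi_E>\epsilon$ on $F$. By (R), the set of $n$ such that $\psi_E>\epsilon$ on $n+F$ is syndetic. It remains syndetic when we require in addition that $|a_{\Phi_E}-\psi_E|<\epsilon$ on $n+F$. Every such $n$ has $n+F\subset U'$. By Lemma \ref{pws}, $U\setminus U'$ is not piecewise syndetic. By \eqref{pieces}, the set in (ii) is contained in the union of these sets over $E\in\cE$, and Brown's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shifted}]
By induction on their formulas, the $q_{ij}$ are polynomials in $(n,k(n))$ without constant term, for a tower with $0<P_v(0,0)<1$ for all $v$. Since $q_{ij}=\fl{q_{ij}+\frac12}$, we can again arrange that $q_{ij}(n)=k_{v(i,j)}(n)$. Then $k(0)=0$ and $\theta(0,0)\in(-1,0)^V$.

Choose a smooth $\Phi$ with values in $[0,1]$, supported in $(-1,0)^V$ and equal to $1$ near $\theta(0,0)$. Take all $f_i=1_A$. Then $0\leq a_\Phi\leq a$, and Proposition \ref{positive} gives $\psi_\Phi\geq0$ and $\psi_\Phi(0)>0$.

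We claim that $\mathsf M(\psi_\Phi(W\,\cdot))$ has a positive lower bound $\lambda$ independent of $W$. Approximate $\psi_\Phi$ by a basic nilsequence. This gives a minimal nilsystem $(Z,T)$, a point $y\in Z$ and a neighbourhood $O$ of $y$, such that $\psi_\Phi(n)\geq\psi_\Phi(0)/2$ whenever $T^ny\in O$. There is $m\in\N$ such that $T^m$ preserves the connected component $Z_0$ of $y$ and all its positive powers are uniquely ergodic on $Z_0$ \cite[Chapter 11]{HKbook}. Counting only the multiples of $m$, we see that $\{n:T^{Wn}y\in O\}$ has lower density at least $\mu_{Z_0}(O\cap Z_0)/m$, where $\mu_{Z_0}$ is the Haar measure. This proves the claim.

By Proposition \ref{inK} and Lemma \ref{closure}, the sequences $n\mapsto a_\Phi(Wn)$ all lie in one fixed multiple of some $\cK_s$. Their means are at least $\lambda$. By \eqref{compare}, we can therefore fix $W$ with
$$\liminf_{N\to\infty}\E_{n\in[N]}\Lambda_{W,1}(n)\,a_\Phi(Wn)\geq\lambda/2.$$
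As $a\geq a_\Phi$, this gives $\liminf_{x\to\infty}x^{-1}\sum_{p\leq x}a(p-1)\log p>0$, and the assertion for $p-1$ follows. For $p+1$, use $\Lambda_{W,W-1}(n)$ and $a_\Phi(Wn+W)$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{integral}}\label{appA}

Put $\ip ab=\mathsf M(a\overline b)$ for $a,b\in\cD_s$, and let $\cH$ be the Hilbert space completion of $\cN_s$.

\begin{lemma}\label{rim}
Let $\cA$ be a separable, shift-invariant, unital $C^*$-subalgebra of $\cN_s$, and let $\Pi$ be the orthogonal projection of $\cH$ onto the closure of $\cA$. If $\psi\in\cN_s$, then $\Pi\psi\in\cA$ and $\|\Pi\psi\|_\infty\leq\|\psi\|_\infty$.
\end{lemma}

\begin{proof}
Let $Z$ be the spectrum of $\cA$, and let $Z'$ be that of the $C^*$-algebra generated by $\cA$ and the shifts of $\psi$. The map $Z'\to Z$ is a factor map of minimal distal metric systems. By Furstenberg's structure theorem, such a map has a relatively invariant measure \cite{Fur,Gla}. This is a weak$^*$ continuous, equivariant family $(\lambda_z)_{z\in Z}$ of probability measures on the fibres. Its integral against the invariant measure of $Z$ is invariant, so it is the unique invariant measure of $Z'$. Thus $\Pi\psi$, which is the conditional expectation of $\psi$ on $Z$, is the continuous function $z\mapsto\int\psi\,d\lambda_z$.
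\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
Assume that $|a_\omega|\leq1$, and let $\psi_\omega$ be the nil part of $a_\omega$. For $\xi\in\cN_s$, the function $\omega\mapsto\ip{\psi_\omega}\xi=\mathsf M(a_\omega\overline\xi)$ is measurable. By approximation the same holds for $\xi\in\cH$.

Let $(\xi_i)$ be an orthonormal basis of $\cH$. Bessel's inequality gives $\sum_i\int|\ip{\psi_\omega}{\xi_i}|^2\,d\omega\leq1$, so only countably many terms are nonzero. Choose $\cA$ as in Lemma \ref{rim} whose closure contains the corresponding $\xi_i$. A vector orthogonal to $\cA$ is a countable combination of the other basis vectors. Hence
\begin{equation}\label{orth}
\text{for each $\xi\perp\cA$, we have $\ip{\psi_\omega}\xi=0$ for almost every $\omega$.}
\end{equation}

Put $\varphi_\omega=\Pi\psi_\omega$, which lies in the unit ball of $\cA$. The functionals $\ip\cdot\xi$, with $\xi$ in a countable dense subset of $\cA$, are continuous and separate the points of the Polish space $\cA$. So they generate its Borel $\sigma$-algebra, and $\omega\mapsto\varphi_\omega$ is measurable. Its Bochner integral lies in $\cA\subset\cN_s$.

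It remains to show that $e=\int(a_\omega-\varphi_\omega)\,d\omega$ is null. Along any sequence of cubes, dominated convergence gives
$$\lim_{N\to\infty}\E_{n\in Q_N}|e(n)|^2=\iint\ip{a_\omega-\varphi_\omega}{a_{\omega'}-\varphi_{\omega'}}\,d\omega\,d\omega'.$$
The integrand equals $\ip{\psi_\omega}{\psi_{\omega'}-\varphi_{\omega'}}$. For each $\omega'$ it vanishes for almost every $\omega$, by \eqref{orth}. So the limit is $0$.
\end{proof}

\section{Relation between Theorem \ref{main} and Question \ref{quest}}\label{appB}

A \textit{Riemann integrable nilsequence} is a sequence $F(T^ny)$ on a nilsystem, where $F$ is bounded and its discontinuities form a set of Haar measure zero. As noted in \cite{Sha}, the nilsystem should be required to be minimal, since otherwise every bounded sequence qualifies. We verify that $\psi$ in \eqref{decomp} is a uniform limit of such sequences in this stronger sense.

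By Bergelson and Leibman \cite[Theorem A]{BL}, every bounded vector-valued generalized polynomial is obtained by evaluating a piecewise polynomial map along an orbit of a minimal nilsystem. Such maps are Riemann integrable. So there are a minimal nilsystem $(Z,T)$, a point $y\in Z$ and Riemann integrable functions $F_E$ with $1_E(n)=F_E(T^ny)$ for all $E\in\cE$.

Given $\epsilon>0$, approximate each $\psi_E$ uniformly within $\epsilon$ by a basic nilsequence $F'_E(S^ny')$, on a common nilsystem $(Z',S)$. The orbit closure of $(y,y')$ in $Z\times Z'$ is a minimal nilsystem. Its Haar measure projects to that of $Z$, by unique ergodicity. Hence $\sum_EF_E\otimes F'_E$ is Riemann integrable on it. The values of this function along the orbit of $(y,y')$ are within $\epsilon$ of $\psi$, as required.

\end{document}
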